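\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\can}{{}^{\omega}2}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\vtl}{\vartriangleleft}
\newcommand{\supp}{{\rm supp}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Shelah's conjecture for dependent theories]{Shelah's conjecture on
models of size continuum holds for dependent theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove in ZFC that if a countable dependent (NIP) theory has a model of
size $\aleph_{\omega_1}$ omitting countably many given types, then it has
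such a model of size continuum. We also prove that an analytic graph of
finite VC dimension with a clique of size $\aleph_{\omega_1}$ has a perfect
clique.
\end{abstract}

\maketitle

\section{Introduction}
A definable set may contain large configurations of some kind without
containing a perfect one. Ros{\l}anowski and Rykov \cite{RR} forced a
$\Sigma^0_2$ subset of $\can$ with uncountably many, but not perfectly many,
translations meeting pairwise in at least four points. Ros{\l}anowski and
Shelah \cite{RS1,RS2} then replaced ``uncountably many'' with $\aleph_\alpha$
for any $\alpha<\omega_1$. This paper is about the point at which such
examples must stop.

The constructions above descend from Shelah's work \cite{Sh522} on Borel sets
with large squares. He defined there a cardinal $\lambda_{\omega_1}$ between
$\aleph_{\omega_1}$ and $\beth_{\omega_1}$ such that an analytic set
containing a square of size $\lambda_{\omega_1}$ contains a perfect square.
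The main question of that paper is whether
$\lambda_{\omega_1}=\aleph_{\omega_1}$. It comes from Shelah's conjecture of
1977 that a sentence of $L_{\omega_1,\omega}$ with a model of size
$\aleph_{\omega_1}$ has a model of size continuum (see \cite[Conjecture
2]{Sh49} and \cite[Question 1.23]{Sh702}). In terms of omitting types the
conjecture reads as follows.
\begin{enumerate}
\item[$(\spadesuit)$] If a countable first order theory $T$ has a model of
  size $\aleph_{\omega_1}$ omitting a countable set $\Gamma$ of types, then
  $T$ has a model of size $2^{\aleph_0}$ omitting $\Gamma$.
\end{enumerate}
This has content only when the continuum is large. It holds after adding
Cohen reals to a model of GCH \cite{Sh522}, because the Erd\H{o}s--Rado
theorem is available in the ground model. In ZFC, Hrushovski and Shelah
\cite{HS} proved it for stable $T$. For stable theories $\aleph_{\omega+1}$
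can replace $\aleph_{\omega_1}$, and this is sharp. Other special cases are
presented by Baldwin and Laskowski \cite{BL}.

We prove both the model theoretic and the descriptive form of the conjecture
in the absence of the independence property. With no assumption beyond ZFC,
\begin{itemize}
\item $(\spadesuit)$ holds for every dependent theory $T$, even in a
  two-cardinal form (Theorem \ref{mainthm}), and
\item if a graph on $\can$ is a countable union of analytic sets of finite VC
  dimension and has a clique of size $\aleph_{\omega_1}$, then it has a
  perfect clique (Theorem \ref{cliques}).
\end{itemize}
Dependent theories include the stable and the o-minimal ones, all theories of
colored linear orders and trees, and the theories of the $p$-adic fields and
of algebraically closed valued fields. For the usual Hanf number for omitting
types, dependence gives no improvement at all, as Chernikov and Shelah
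\cite{ChSh} showed.

The key step is a polarized partition theorem (Theorem \ref{boxthm}) which
replaces the Erd\H{o}s--Rado theorem and uses successor cardinals instead of
power sets. The difficulty is that adding Skolem functions may destroy
dependence. So the witnesses to existential formulas cannot be kept fixed and
have to be chosen anew, coherently, on the whole homogeneous set.

Some ingredients are borrowed. The one-dimensional case of Lemma \ref{window}
is Kuratowski's free set argument, which was applied to VC classes by Bays,
Ben-Neria, Kaplan and Simon \cite[Proposition 3.3]{BBKS}. They also combined
it with honest definitions, as we do. Replacing a witness by one that is
determined by finitely many instances of a formula is in the spirit of local
isolation in stable theories and of the compressible types of \cite{BKS}. The
Henkin construction along the binary tree follows \cite{Sh522} and \cite{BL}.
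The rank in Section 4 is an effective version of the rank from \cite{Sh522}.

Our arguments say nothing about $(\spadesuit)$ for theories with the
independence property. We also do not know whether, for dependent theories,
$\aleph_{\omega_1}$ can be replaced by a smaller cardinal.
\bigskip

\noindent {\bf Notation and Terminology}\qquad A natural number $n$ is the
set $\{0,\ldots,n-1\}$, and sequences are functions. The $\alpha$-th cardinal
successor of $\theta$ is $\theta^{+\alpha}$. We write
$\sigma\trianglelefteq\eta$ if $\sigma$ is an initial segment of $\eta$. The
Cantor space $\can$ carries coordinatewise addition modulo $2$. A {\em
graph\/} is a symmetric irreflexive relation.

For $R\subseteq X\times Y$ we put $R_x=\{y:(x,y)\in R\}$ and
$R^y=\{x:(x,y)\in R\}$. A family of sets {\em shatters\/} a set $F$ if every
subset of $F$ is the intersection of $F$ with a member of the family. The
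relation $R$ has {\em VC dimension at most $d$\/} if the family $\{R_x:x\in
X\}$ shatters no set of size $d+1$. A structure $M$ is {\em dependent\/} if
every definable $R\subseteq M^k\times M^\ell$ has finite VC dimension, and a
theory is dependent if all its models are.

All languages are countable. Types are partial, without parameters and in
finitely many variables. For a formula $\varphi$ we put $\varphi^1=\varphi$
and $\varphi^0=\neg\varphi$. If $A\subseteq M$, then $\varphi(A,\bar b)$ is
the set of tuples $\bar a$ from $A$ such that $M\models\varphi(\bar a,\bar
b)$.

\section{Combinatorial Technicalities}

In this section $\theta$ is a fixed infinite cardinal.

\begin{definition}
\label{scales}
Let $0<m<\omega$ and $n<\omega$.
\begin{enumerate}
\item An {\em $m$--scale over $\theta$\/} is a sequence
  $\bar\kappa=\langle\kappa_v:v<n\rangle$ of cardinals below
  $\theta^{+\omega_1}$ such that, with the convention $\kappa_n=\theta$, for
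  each $v<n$ there is $\mu\geq\kappa_{v+1}$ with $\kappa_v=\mu^{+m}$. A {\em
  scale\/} is a $1$--scale.
\item If $\bar\kappa$ is an $m$--scale and $i<m$, then $\kappa_v^{-i}$ is the
  $i$-th cardinal predecessor of $\kappa_v$, and
  $\bar\kappa^{-i}=\langle\kappa_v^{-i}:v<n\rangle$.
\item A set $Y$ of sequences of length $n$ is {\em $\bar\kappa$--bounded\/}
  if for all $\xi\in Y$ and $v<n$ the set
  \[\{\xi'(v):\xi'\in Y\ \wedge\ \xi'\rest v=\xi\rest v\}\]
  has size at most $\kappa_v$. If $Y\neq\emptyset$ and the size is always
  exactly $\kappa_v$, then $Y$ is a {\em $\bar\kappa$--tree}.
\item A function $g$ on a $\bar\kappa$--bounded set $Y$ is {\em narrow at
  $v$\/} (with respect to $\bar\kappa$) if for every $\xi\in Y$
  \[|\{g(\xi'):\xi'\in Y\ \wedge\ \xi'\rest v=\xi\rest v\}|<\kappa_v.\]
\end{enumerate}
\end{definition}

Thus a scale is a decreasing sequence of regular cardinals above $\theta$. A
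subsequence of an $m$--scale is an $m$--scale, and an $m$--scale is an
$m'$--scale whenever $0<m'\leq m$. In (2), the sequence $\bar\kappa^{-i}$ is
an $(m-i)$--scale and $\kappa_v^{-i}>\kappa_{v+1}$. Applying the pigeonhole
principle to each coordinate, from the last to the first, we see that
\begin{enumerate}
\item[$(*)$] a function on a $\bar\kappa$--tree $Y$ with at most $\theta$
  values is constant on some $\bar\kappa$--tree $Y'\subseteq Y$.
\end{enumerate}

The first lemma is a standard fact about covering numbers.

\begin{lemma}
\label{cover}
Let $\mu\geq\theta$ and $|S|<\theta^{+\omega_1}$. There is a family
$\cC\subseteq[S]^{\leq\mu}$ of size at most $|S|+\aleph_0$ such that every
member of $[S]^{\leq\mu}$ is covered by countably many members of $\cC$.
\end{lemma}

\begin{proof}
We use induction on $\lambda=|S|$. If $\lambda\leq\mu$, take $\cC=\{S\}$.
Otherwise write $S$ as an increasing union of ${\rm cf}(\lambda)$ sets of
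smaller size, and let $\cC$ be the union of their families. If $\lambda$ is a
successor cardinal, then every member of $[S]^{\leq\mu}$ is included in one
of these sets. If not, then ${\rm cf}(\lambda)=\omega$ and there are only
countably many of them.
\end{proof}

The next lemma says that, after relabeling the nodes, a function does not
depend on the coordinates at which it is narrow.

\begin{lemma}
\label{factor}
Let $\bar\kappa$ be a scale of length $n$ and let $s\subseteq n$. Suppose
that $Y$ is a $\bar\kappa$--tree and $g:Y\longrightarrow S$ is narrow at
every $v\in n\setminus s$. Then there are a $\bar\kappa$--tree $Y'\subseteq
Y$, a function $f:\prod_{v\in s}\kappa_v\longrightarrow S$, and functions
$\zeta_v$ with values in $\kappa_v$ (for $v\in s$) such that
\[g(\xi)=f\big(\langle\zeta_v(\xi\rest(v+1)):v\in s\rangle\big)\quad
\mbox{ for all }\xi\in Y'.\]
In particular, a function narrow at every $v<n$ is constant on a
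$\bar\kappa$--tree.
\end{lemma}

\begin{proof}
We may assume that $|S|<\theta^{+\omega_1}$. By induction on $n$ we prove
that, moreover, $f$ can be taken from a family $\cU(S)$ of size at most
$|S|+\aleph_0$ which depends only on $S$, $\bar\kappa$ and $s$.

For $n=0$ the constant functions will do. Let $n>0$, and let $\cU'$ denote
the families given by the inductive hypothesis for
$\langle\kappa_1,\ldots,\kappa_{n-1}\rangle$ and $s\setminus\{0\}$. For each
first entry $\alpha$ of a member of $Y$, let
$g_\alpha(\eta)=g(\langle\alpha\rangle\conc\eta)$.

Suppose that $0\notin s$, and write $\kappa_0=\mu^+$. Let $\cC$ be given by
Lemma \ref{cover} for $S$ and $\mu$, and put
$\cU(S)=\bigcup_{C\in\cC}\cU'(C)$. Since $g$ is narrow at $0$, its range has
size at most $\mu$. So by $(*)$ we may shrink $Y$ and assume that this range
is included in a single $C\in\cC$. The inductive hypothesis applied to
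$g_\alpha$ gives a function $f_\alpha\in\cU'(C)$, together with a tree and
labeling functions. As $|\cU'(C)|\leq\mu$, the function $f_\alpha$ is the
same for $\kappa_0$ many $\alpha$. We keep these $\alpha$ and put their trees
and labeling functions together.

Suppose now that $0\in s$. Let $\cC$ be given by Lemma \ref{cover} for the
set $\cU'(S)$ and $\mu=\kappa_0$. Enumerate each non-empty $C\in\cC$,
possibly with repetitions, as $\langle f_{C,\beta}:\beta<\kappa_0\rangle$,
and let $f_C(\langle\beta\rangle\conc\eta)=f_{C,\beta}(\eta)$. Let $\cU(S)$
consist of all the functions $f_C$. The inductive hypothesis applied to
$g_\alpha$ gives $f_\alpha\in\cU'(S)$, and some $C\in\cC$ contains $f_\alpha$
for $\kappa_0$ many $\alpha$. We keep these $\alpha$, put their trees and
labeling functions together, and choose $\zeta_0(\langle\alpha\rangle)$ to be
an ordinal $\beta$ with $f_\alpha=f_{C,\beta}$. Then $f=f_C$ works.
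\end{proof}

Finite VC dimension will always be used through condition $(\circledast)$ of
the following lemma.

\begin{lemma}
\label{window}
Let $\bar\kappa$ be a $(d+1)$--scale of length $n$. Suppose that $\vdash$ is
a relation between $d$--tuples from a set $D$ and elements of $D$ such that
\begin{enumerate}
\item[$(\circledast)$] for all $e_0,\ldots,e_d\in D$, not necessarily
  distinct, there is $j\leq d$ with $\langle e_\ell:\ell\neq j\rangle\vdash
  e_j$.
\end{enumerate}
Then there is $i\leq d$ with the following property. For every
$\bar\kappa^{-i}$--bounded set $W$ and every $e:W\longrightarrow D$ there is
$h:W\longrightarrow D^d$, narrow at every $v<n$ with respect to
$\bar\kappa^{-i}$, such that $h(\xi)\vdash e(\xi)$ for all $\xi\in W$.
\end{lemma}

\begin{proof}
For $n=0$ apply $(\circledast)$ to constant sequences. So let $n>0$, and
suppose that for each $i\leq d$ we have a counterexample $W_i,e_i$. Consider
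the following game $\Game_i$ with $n$ rounds. In round $v$, Player I chooses
a set $Q_v\subseteq D^d$ of size less than $\kappa_v^{-i}$. Then Player II
chooses $\xi(v)$ so that $\xi\rest(v+1)$ is an initial segment of a member of
$W_i$. Player I wins if $\bar e\vdash e_i(\xi)$ for some $\bar
e\in\bigcap_{v<n}Q_v$.

Suppose Player I has a winning strategy. For $\xi\in W_i$ let $h(\xi)$ be a
tuple witnessing his win when Player II plays $\xi$. Then $h(\xi)\in Q_v$,
and $Q_v$ depends only on $\xi\rest v$. So $h$ is narrow at every $v$,
contrary to the choice of $W_i,e_i$. Games of finite length are determined,
and hence Player II has a winning strategy in each $\Game_i$.

We play all $d+1$ games at once against these strategies, producing
$\xi_i\in W_i$ for $i\leq d$. Round $v$ is played in
$\Game_0,\Game_1,\ldots,\Game_d$, in this order, before round $v+1$ begins
anywhere. In round $v$ of $\Game_i$, Player I chooses the set of all tuples
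$\langle e_\ell(\xi'_\ell):\ell\neq i\rangle$, where each $\xi'_\ell\in
W_\ell$ extends the moves already made in $\Game_\ell$.

This move is legal. The entries not yet decided are $\xi'_\ell(v)$ for
$\ell>i$, with at most $\kappa_v^{-\ell}$ possibilities, and entries at
coordinates greater than $v$, with at most $\kappa_{v+1}$ possibilities each.
So the set has size less than $\kappa_v^{-i}$.

In the end $\langle e_\ell(\xi_\ell):\ell\neq i\rangle$ belongs to every move
of Player I in $\Game_i$. Since Player II wins, $\langle
e_\ell(\xi_\ell):\ell\neq i\rangle\nvdash e_i(\xi_i)$ for all $i\leq d$. This
contradicts $(\circledast)$.
\end{proof}

\section{The main result}

\begin{definition}
\label{diagram}
\begin{enumerate}
\item A {\em diagram\/} on a finite set $A$ is a formula $\varphi(\bar z)$,
  possibly with parameters, in which every variable $z$ from $\bar z$ is
  assigned a {\em support\/} $\supp(z)\subseteq A$, and for each $a\in A$ one
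  variable $x_a$ with support $\{a\}$ is distinguished.
\item A {\em box of size $\theta$\/} for $\varphi$ in a structure $M$
  consists of sets $I_a$ of size $\theta$ (for $a\in A$) and functions
  $f_z:\prod_{a\in\supp(z)}I_a\longrightarrow M$ such that each $f_{x_a}$ is
  one-to-one and
  \[M\models\varphi(f_{\bar z}(\xi))\quad\mbox{ for all }\xi\in\prod_{a\in
  A}I_a.\]
  Here and below $f_z(\xi)$ means $f_z(\xi\rest\supp(z))$, and $f_{\bar
  z}(\xi)$ is the tuple of these values.
\item Let $A=n$ and let $\bar\kappa$ be a scale of length $n$. A {\em
  $\bar\kappa$--spread\/} for $\varphi$ in $M$ consists of a
  $\bar\kappa$--tree $Y$ and functions $g_z:Y\longrightarrow M$ such that
  \begin{enumerate}
  \item $M\models\varphi(g_{\bar z}(\xi))$ for all $\xi\in Y$,
  \item if $\xi,\xi'\in Y$ and $\xi\rest v=\xi'\rest v$, then
    $g_{x_v}(\xi)=g_{x_v}(\xi')$ if and only if $\xi(v)=\xi'(v)$,
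  \item $g_z$ is narrow at every $v\in n\setminus\supp(z)$.
  \end{enumerate}
\end{enumerate}
\end{definition}

The $x_a$ should be thought of as generators, and a variable with support $s$
as a witness that may depend only on the generators indexed by $s$. Spreads
are easy to obtain by the pigeonhole principle. To turn them into boxes we
need one result from the literature, the existence of uniform honest
definitions.

\begin{fact}[Chernikov and Simon {\cite[Theorem 11]{ChSi}}]
\label{honest}
Let $T$ be a complete dependent theory. For every formula $\varphi(\bar
u,\bar y)$ there is a formula $\psi(\bar u,\bar w)$ with the following
property. If $M\models T$, $A\subseteq M$, $|A|\geq 2$, $\bar b$ is a tuple
from $M$ and $F\subseteq\varphi(A,\bar b)$ is finite, then
$F\subseteq\psi(A,\bar c)\subseteq\varphi(A,\bar b)$ for some tuple $\bar c$
from $A$.
\end{fact}

\begin{theorem}
\label{boxthm}
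Let $T$ be a complete dependent theory and let $\varphi(\bar z,\bar w)$ be a
diagram on $n$, where the variables $\bar w$ stand for its parameters. There
is a positive integer $m=m(\varphi)$ such that the following holds for every
$M\models T$, every tuple $\bar p$ from $M$, every infinite $\theta$ and
every $m$--scale $\bar\kappa$ over $\theta$:
\begin{quotation}
if $\varphi(\bar z,\bar p)$ has a $\bar\kappa$--spread in $M$, then it has a
box of size $\theta$ in $M$.
\end{quotation}
\end{theorem}

\begin{proof}
Call a $\bar\kappa$--spread {\em normal\/} if
$Y\subseteq\prod_{v<n}\kappa_v$ and there are functions
$f_z:\prod_{v\in\supp(z)}\kappa_v\longrightarrow M$ with $g_z(\xi)=f_z(\xi)$
for all $z$ and $\xi\in Y$.

\begin{claim}
\label{normal}
A diagram with a $\bar\kappa$--spread in $M$ has a normal
$\bar\kappa$--spread in $M$.
\end{claim}

\begin{proof}[Proof of the Claim]
Apply Lemma \ref{factor} to each $g_z$ in turn, with $s=\supp(z)$. For each
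$v$, code the finitely many labeling functions obtained at $v$ by a single
function $\zeta_v$ into $\kappa_v$. Put
$\zeta(\xi)=\langle\zeta_v(\xi\rest(v+1)):v<n\rangle$. We get a
$\bar\kappa$--tree $Y'\subseteq Y$ and functions $f_z$ such that
$g_z(\xi)=f_z(\zeta(\xi))$ on $Y'$.

If $\xi,\xi'\in Y'$ first differ at $v$, then $g_{x_v}(\xi)\neq
g_{x_v}(\xi')$, so $\zeta(\xi)$ and $\zeta(\xi')$ also first differ at $v$.
Thus $\zeta$ is an isomorphism of $Y'$ onto a $\bar\kappa$--tree, and this
tree with the functions $f_z$ is a normal spread.
\end{proof}

In a normal spread, if $v\notin\supp(z)$ and $\xi\rest v$ is fixed, then
$f_z(\xi)$ has at most $\kappa_{v+1}$ possible values. Consequently,
\begin{enumerate}
\item[$(\odot)$] if $\bar\kappa$ is an $m$--scale and $i<m$, then the
  restriction of a normal $\bar\kappa$--spread to any $\bar\kappa^{-i}$--tree
  $W\subseteq Y$ is a $\bar\kappa^{-i}$--spread.
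\end{enumerate}

For distinct $r,s\subseteq n$ let $r\prec s$ mean that
$\min(r\mathbin{\triangle}s)\in s$. This is a linear order extending proper
inclusion. We prove the theorem by induction on $n$ and, for fixed $n$, by
induction on the $\prec$--largest support $s$ of a variable of $\varphi$.

For $n=0$, a spread and a box are both just a solution of $\varphi$. So let
$n>0$. Since $\{0\}$ is a support, $0\in s$. Write $\varphi$ as $\varphi(\bar
u,\bar y)$, where $\bar y$ lists the variables with support $s$ and $\bar u$
lists the others. We suppress the parameters $\bar p$; the numbers $d$ and
$m$ below do not depend on them.
\medskip

\noindent{\sc Case 1:}\quad $s\neq\{0\}$.

Here $|s|\geq 2$, so all distinguished variables are in $\bar u$. We
eliminate $\bar y$. Choose $d\geq 1$ so that the sets $\varphi(M,\bar b)$, as
$\bar b$ and the parameters vary, shatter no set of $d+1$ tuples. Let $\bar
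u_0,\ldots,\bar u_{d-1}$ be new copies of $\bar u$. For $\sigma\in{}^d2$ put
\[\begin{array}{l}
\displaystyle\chi_\sigma(\bar y,\bar u_0,\ldots,\bar u_{d-1})=
\bigwedge_{\ell<d}\varphi(\bar u_\ell,\bar y)^{\sigma(\ell)},\\[3ex]
\varphi_\sigma(\bar u,\bar u_0,\ldots,\bar u_{d-1})=(\exists\bar
y)\chi_\sigma\ \wedge\ (\forall\bar y)\big(\chi_\sigma\Rightarrow\varphi(\bar
u,\bar y)\big).
\end{array}\]
For a variable $u$ from $\bar u$ let
$v(u)=\min(\supp(u)\mathbin{\triangle}s)$. Since $\supp(u)\prec s$,
\begin{enumerate}
\item[$(\heartsuit)$] $v(u)\in s\setminus\supp(u)$\quad and\quad
  $\supp(u)\cap v(u)\subseteq s$.
\end{enumerate}
We make $\varphi_\sigma$ a diagram on $n$ by letting $u$ keep its support and
giving each copy $u_\ell$ of $u$ the support $s\setminus\{v(u)\}$. All
supports in $\varphi_\sigma$ are $\prec$--smaller than $s$, so by the
inductive hypothesis we may put $m=d+\max_\sigma m(\varphi_\sigma)$.

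A box for $\varphi_\sigma$ gives a box for $\varphi$ of the same size.
Indeed, the values of $\bar u_0,\ldots,\bar u_{d-1}$ at $\xi$ depend only on
$\xi\rest s$, so we may let $f_{\bar y}(\xi\rest s)$ be any solution of
$\chi_\sigma$ for these values. As $\bar\kappa^{-i}$ is an
$m(\varphi_\sigma)$--scale whenever $\bar\kappa$ is an $m$--scale and $i\leq
d$, the following claim finishes Case 1.

\begin{claim}
\label{elim}
If $\bar\kappa$ is an $m$--scale and $\varphi$ has a $\bar\kappa$--spread in
$M$, then for some $i\leq d$ and $\sigma\in{}^d2$ the diagram
$\varphi_\sigma$ has a $\bar\kappa^{-i}$--spread in $M$.
\end{claim}

\begin{proof}[Proof of the Claim]
Take a normal spread $Y,\langle f_z\rangle$ and put $t=n\setminus s$. For
$\rho\in\prod_{v\in s}\kappa_v$ let
\[D_\rho=\Big\{\eta\in\prod_{v\in t}\kappa_v:\rho\cup\eta\in Y\Big\}.\]
For members of $D_\rho$ let
$\langle\eta_0,\ldots,\eta_{d-1}\rangle\vdash_\rho\eta$ mean that for some
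$\sigma\in{}^d2$
\[M\models\varphi_\sigma\big(f_{\bar u}(\rho\cup\eta),f_{\bar
u}(\rho\cup\eta_0),\ldots,f_{\bar u}(\rho\cup\eta_{d-1})\big).\]

We check $(\circledast)$. Given $\eta_0,\ldots,\eta_d\in D_\rho$, say that
$\tau\in{}^{d+1}2$ is {\em realized\/} if the formula $\bigwedge_{j\leq
d}\varphi(f_{\bar u}(\rho\cup\eta_j),\bar y)^{\tau(j)}$ has a solution in
$M$. The sequence of ones is realized, by $f_{\bar y}(\rho)$. By the choice
of $d$, some $\tau$ is not realized. Take such a $\tau$ with as few zeros as
possible, pick $j$ with $\tau(j)=0$, and let $\sigma$ be $\tau$ with the
$j$-th entry deleted. Consider $\chi_\sigma$ with the tuples $f_{\bar
u}(\rho\cup\eta_\ell)$, $\ell\neq j$, as parameters. It has a solution, by
the minimality of $\tau$. Every solution satisfies $\varphi(f_{\bar
u}(\rho\cup\eta_j),\bar y)$, since $\tau$ is not realized. Hence
$\langle\eta_\ell:\ell\neq j\rangle\vdash_\rho\eta_j$.

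Let $i(\rho)\leq d$ be given by Lemma \ref{window} for $D_\rho$,
$\vdash_\rho$ and the scale $\bar\kappa\rest t$. By $(*)$, the function
$\xi\mapsto i(\xi\rest s)$ has a constant value $i$ on a $\bar\kappa$--tree
included in $Y$. Choose a $\bar\kappa^{-i}$--tree $W$ inside that tree. From
now on narrowness refers to $\bar\kappa^{-i}$.

For $\rho\in\{\xi\rest s:\xi\in W\}$ the set $W_\rho=\{\eta\in
D_\rho:\rho\cup\eta\in W\}$ is $(\bar\kappa^{-i}\rest t)$--bounded. So there
is $h_\rho:W_\rho\longrightarrow(D_\rho)^d$, narrow at every $v\in t$, such
that $h_\rho(\eta)\vdash_\rho\eta$. For $\xi\in W$ write $h_{\xi\rest
s}(\xi\rest t)=\langle\eta^\xi_0,\ldots,\eta^\xi_{d-1}\rangle$, and for each
variable $u$ from $\bar u$ and $\ell<d$ put
\[g_u(\xi)=f_u(\xi)\quad\mbox{ and }\quad g_{u_\ell}(\xi)=f_u\big((\xi\rest
s)\cup\eta^\xi_\ell\big).\]
For each $\xi\in W$ these values satisfy some $\varphi_\sigma$. By $(*)$ we
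may shrink $W$ so that $\sigma$ is the same for all $\xi$. This gives clause
(a) of Definition \ref{diagram}(3). Clause (b), and clause (c) for the
variables $u$, follow from $(\odot)$. It remains to see that $g_{u_\ell}$ is
narrow at each $v\in t\cup\{v(u)\}$.

Let $v\in t$ and fix $\xi\rest v$. There are at most $\kappa_{v+1}$
possibilities for $\rho=\xi\rest s$. For each of them there are fewer than
$\kappa_v^{-i}$ possibilities for $\eta^\xi_\ell$, since $h_\rho$ is narrow
at $v$. As $\kappa_v^{-i}$ is regular and greater than $\kappa_{v+1}$, there
are fewer than $\kappa_v^{-i}$ possibilities for $g_{u_\ell}(\xi)$.

Now let $v=v(u)$ and fix $\xi\rest v$. The value $g_{u_\ell}(\xi)$ depends
only on the restriction of $(\xi\rest s)\cup\eta^\xi_\ell$ to $\supp(u)$. By
$(\heartsuit)$, the coordinates of this restriction that are smaller than $v$
are given by $\xi\rest v$, and all its other coordinates are greater than
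$v$. So there are at most $\kappa_{v+1}<\kappa_v^{-i}$ possibilities.
\end{proof}

\noindent{\sc Case 2:}\quad $s=\{0\}$.

Now no variable in $\bar u$ has $0$ in its support. Let $\psi(\bar u,\bar
w')$ be given by Fact \ref{honest} for $\varphi$, with the parameters of
$\varphi$ counted along with $\bar y$. We regard $\psi$ as a diagram on
$\{1,\ldots,n-1\}$ with parameter variables $\bar w'$. Choose $d\geq 1$ so
that the sets $\psi(M,\bar c)$ shatter no set of $d+1$ tuples. By the
inductive hypothesis on $n$ we may put $m=d+m(\psi)$.

Let $Y,\langle f_z\rangle$ be a normal $\bar\kappa$--spread for $\varphi$,
where $\bar\kappa$ is an $m$--scale, and let
$\bar\lambda=\langle\kappa_1,\ldots,\kappa_{n-1}\rangle$. Choose an
elementary submodel $N$ of $M$ of size at most $\kappa_1$ containing the
ranges of all $f_u$ for $u$ in $\bar u$.

Fix for a moment a first entry $\alpha$ of a member of $Y$, and put
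$D_\alpha=\varphi(N,f_{\bar y}(\alpha))$. For each finite $F\subseteq
D_\alpha$ choose $\bar c_F$ in $N$ with $F\subseteq\psi(N,\bar c_F)\subseteq
D_\alpha$. For members of $D_\alpha$ let $\langle
e_0,\ldots,e_{d-1}\rangle\vdash e$ mean that $e\in\psi(N,\bar c_F)$ for some
$F\subseteq\{e_0,\ldots,e_{d-1}\}$. Then $(\circledast)$ holds: the terms of
a counterexample would be distinct, and the sets $\psi(N,\bar c_F)$ would
shatter them.

Let $i\leq d$ be given by Lemma \ref{window} for the scale $\bar\lambda$.
Choose a $\bar\lambda^{-i}$--tree
$W\subseteq\{\eta:\langle\alpha\rangle\conc\eta\in Y\}$. Since $f_{\bar u}$
maps $W$ into $D_\alpha$, there is $h$, narrow at every coordinate, with
$h(\eta)\vdash f_{\bar u}(\eta)$. By Lemma \ref{factor} and $(*)$ we may
shrink $W$ so that $h$ is constant and one set $F$ witnesses $h(\eta)\vdash
f_{\bar u}(\eta)$ for all $\eta\in W$. Put $\bar c_\alpha=\bar c_F$. As in
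$(\odot)$, the functions $f_u$ on $W$ form a $\bar\lambda^{-i}$--spread for
$\psi(\bar u,\bar c_\alpha)$ in $N$. So by the inductive hypothesis, applied
in $N$,
\begin{enumerate}
\item[$(\diamondsuit)$] $\psi(\bar u,\bar c_\alpha)$ has a box of size
  $\theta$ in $N$, and $\psi(N,\bar c_\alpha)\subseteq\varphi(N,f_{\bar
  y}(\alpha))$.
\end{enumerate}

There are $\kappa_0$ many $\alpha$'s and $|N|<\kappa_0$. Hence there is a set
$I_0$ of $\theta$ of them on which $\bar c_\alpha$ has a constant value $\bar
c$. The function $f_{x_0}$ is one-to-one on $I_0$ by Definition
\ref{diagram}(3)(b). By $(\diamondsuit)$, a box for $\psi(\bar u,\bar c)$ in
$N$ together with $f_{\bar y}\rest I_0$ is a box for $\varphi$ in $M$.
\end{proof}

\begin{corollary}
\label{partition}
Let $M$ be dependent and $\theta$ infinite. Suppose that a diagram
$\varphi(\bar z)$ on a set of size $n$ has a box of size
$\theta^{+(\omega\cdot n+1)}$ in $M$. Let $\Psi$ be a set of at most $\theta$
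formulas $\psi(\bar z)$, with parameters from $M$, such that every tuple from
$M$ satisfies one of them. Then $\varphi\wedge\psi$ has a box of size
$\theta$ in $M$ for some $\psi\in\Psi$.
\end{corollary}

\begin{proof}
We may assume that $\varphi$ is a diagram on $n$. Put
$\lambda_v=\theta^{+(\omega\cdot(n-v)+1)}$ for $v\leq n$, and shrink the
sides of the box so that $|I_v|=\lambda_v$. By $(*)$ there are $\psi\in\Psi$
and a $\langle\lambda_v:v<n\rangle$--tree $Y\subseteq\prod_{v<n}I_v$ such
that $M\models\psi(f_{\bar z}(\xi))$ for all $\xi\in Y$. Let
$m=m(\varphi\wedge\psi)$ be given by Theorem \ref{boxthm} for the theory of
$M$, and put $\kappa_v=(\lambda_{v+1})^{+m}$ for $v<n$. Then
$\lambda_{v+1}<\kappa_v<\lambda_v$, and $\bar\kappa$ is an $m$--scale over
$\theta$.

If $v\notin\supp(z)$ and $\xi\rest v$ is fixed, then $f_z(\xi)$ has at most
$\lambda_{v+1}$ possible values. So the restrictions of the $f_z$ to any
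$\bar\kappa$--tree included in $Y$ form a $\bar\kappa$--spread for
$\varphi\wedge\psi$, and Theorem \ref{boxthm} applies.
\end{proof}

We can now prove the main theorem. Taking $x\neq x$ for $P(x)$ gives
$(\spadesuit)$ for dependent theories.

\begin{theorem}
\label{mainthm}
Let $T$ be a countable dependent theory, $\Gamma$ a countable set of types
and $P(x)$ a formula. For a model $M$ put $\theta_M=|P(M)|+\aleph_0$. Assume
that for every $\alpha<\omega_1$ there is a model $M$ of $T$ omitting
$\Gamma$ with $|M|\geq(\theta_M)^{+\alpha}$. Then $T$ has a model $N$
omitting $\Gamma$ such that $|N|=2^{\aleph_0}$ and $P(N)$ is countable.
\end{theorem}

\begin{proof}
Call a diagram without parameters {\em rich\/} if for every $\alpha<\omega_1$
it has a box of size $(\theta_M)^{+\alpha}$ in some $M\models T$ omitting
$\Gamma$.

\begin{claim}
\label{steps}
Let $\varphi$ be a rich diagram, and let $\bar z'$ be a tuple of its
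variables and $z$ one of its variables.
\begin{enumerate}
\item If $p\in\Gamma$ is a type in $|\bar z'|$ variables, then
  $\varphi\wedge\neg\psi(\bar z')$ is rich for some $\psi\in p$.
\item For every formula $\chi(y,\bar z')$ the diagram
  $\varphi\wedge\big((\exists y)\chi(y,\bar z')\Rightarrow\chi(z^*,\bar
  z')\big)$ is rich, where $z^*$ is a new variable whose support is the union
  of the supports of the variables in $\bar z'$.
\item The diagram $\varphi\wedge\big(P(z)\Rightarrow z=z^*\big)$ is rich,
  where $z^*$ is a new variable with empty support.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
For (2), define $f_{z^*}$ by choosing witnesses. For (1) and (3), let
$\varphi$ be a diagram on a set of size $n$ and let $\alpha<\omega_1$. Take
$M\models T$ omitting $\Gamma$ in which $\varphi$ has a box of size
$(\theta_M)^{+(\alpha+\omega\cdot n+1)}$. We apply Corollary \ref{partition}
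with $\theta=(\theta_M)^{+\alpha}$.

For (1) use $\Psi=\{\neg\psi(\bar z'):\psi\in p\}$. Since $p$ is countable,
one $\psi$ works for unboundedly many $\alpha$, and hence for all $\alpha$.
For (3) use $\Psi=\{\neg P(z)\}\cup\{z=a:a\in P(M)\}$. On the resulting box
$f_z$ either avoids $P(M)$ or is constant, so a suitable value for $z^*$
exists.
\end{proof}

We name the variables by {\em symbols}. A symbol $F$ has a {\em level\/}
$\ell_F<\omega$ and a {\em base\/} $s_F\subseteq{}^{\ell_F}2$. For
$\ell_F\leq k\leq\omega$, the {\em $k$--variables of $F$\/} are the
expressions $F(u)$, where $u\subseteq{}^k2$ and the map
$\eta\mapsto\eta\rest\ell_F$ is a bijection from $u$ onto $s_F$. The support
of $F(u)$ is $u$. Let $X$ be a symbol of level $0$ with base
$\{\langle\rangle\}$, and write $x_\eta$ for $X(\{\eta\})$.

A {\em lifting\/} is a map $\pi:{}^k2\longrightarrow{}^{k'}2$, where
$k<\omega$ and $k\leq k'\leq\omega$, such that
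$\sigma\trianglelefteq\pi(\sigma)$ for all $\sigma$. If $\varphi$ is a
formula in $k$--variables, then $\pi\varphi$ is obtained by replacing each
$F(u)$ with $F(\pi[u])$.

Let $\langle p_j:j<\omega\rangle$ list $\Gamma\cup\{\{x\neq x\}\}$, and let
$\langle\chi_j:j<\omega\rangle$ list all formulas $\chi(y,\bar w)$. We
construct finite sets $\cS_0\subseteq\cS_1\subseteq\ldots$ of symbols, those
in $\cS_k$ having level at most $k$, and formulas $\varphi_k$ such that the
following hold.
\begin{enumerate}
\item[$(\boxtimes)_1$] $\varphi_k$ is a rich diagram on ${}^k2$. Its
  variables are the $k$--variables of the symbols in $\cS_k$, and the
  distinguished ones are the $x_\sigma$.
\item[$(\boxtimes)_2$] $\varphi_{k+1}$ implies $\pi\varphi_k$ for every
  lifting $\pi:{}^k2\longrightarrow{}^{k+1}2$, and it implies
  $x_{\sigma\conc\langle 0\rangle}\neq x_{\sigma\conc\langle 1\rangle}$ for
  every $\sigma\in{}^k2$.
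\item[$(\boxtimes)_3$] Let $j\leq k$, and let $z$ and the entries of $\bar
  z'$ be $(k+1)$--variables of symbols in $\cS_k$. Then, whenever the length
  of $\bar z'$ is appropriate, $\varphi_{k+1}$ implies
  \begin{enumerate}
  \item $\neg\psi(\bar z')$ for some $\psi\in p_j$,
  \item $(\exists y)\chi_j(y,\bar z')\Rightarrow\chi_j(z^*,\bar z')$ for some
    variable $z^*$,
  \item $P(z)\Rightarrow z=z^*$ for some variable $z^*$ with empty support.
  \end{enumerate}
\end{enumerate}
Let $\cS_0=\{X\}$ and let $\varphi_0$ be
$x_{\langle\rangle}=x_{\langle\rangle}$. It is rich by the assumption of the
theorem.

Given $\varphi_k$, let $\varphi'$ be the conjunction of the formulas listed
in $(\boxtimes)_2$. From a box for $\varphi_k$ of infinite size we get a box
for $\varphi'$ of the same size: split each $I_\sigma$ into two disjoint sets
$I_{\sigma\conc\langle 0\rangle}$, $I_{\sigma\conc\langle 1\rangle}$ of that
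size, and let the function for $F(u)$ be the corresponding restriction of the
function for $F(\{\eta\rest k:\eta\in u\})$. So $\varphi'$ is rich. Now meet
the finitely many demands of $(\boxtimes)_3$ one by one, using Claim
\ref{steps}. Each new variable with support $s$ is named $F(s)$, where $F$ is
a new symbol of level $k+1$ with base $s$; note that $F(s)$ is the only
$(k+1)$--variable of $F$. This gives $\cS_{k+1}$ and $\varphi_{k+1}$.

Treat the $\omega$--variables of all the symbols as new constants, and let
\[\Sigma=\{\pi\varphi_k:k<\omega\ \wedge\ \pi:{}^k2\longrightarrow\can\mbox{
is a lifting}\}.\]
Any finite subset of $\can$ is included, for all large $k$, in the range of a
lifting $\pi:{}^k2\longrightarrow\can$. Also, every lifting between finite
levels is a composition of liftings between consecutive levels. So by
$(\boxtimes)_2$ any finitely many members of $\Sigma$ follow from a single
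$\pi\varphi_k$. This sentence is $\varphi_k$ with its variables replaced by
distinct constants, and so it is consistent with $T$. By compactness,
$T\cup\Sigma$ has a model $N^*$.

Let $N$ be the set of interpretations of the new constants in $N^*$. For all
large $k$, a given finite tuple of these constants is the image under a
lifting of a tuple of $(k+1)$--variables of symbols in $\cS_k$. Hence $N$ is
an elementary submodel of $N^*$ by $(\boxtimes)_3$(b) and the Tarski--Vaught
test, and it omits $\Gamma$ by $(\boxtimes)_3$(a). There are only countably
many constants with empty support, so $P(N)$ is countable by
$(\boxtimes)_3$(c). Finally, there are $2^{\aleph_0}$ constants, and by
$(\boxtimes)_2$ the constants $x_\eta$ for $\eta\in\can$ have distinct
interpretations.
\end{proof}

Being atomic amounts to omitting countably many types. So we obtain the
following.

\begin{corollary}
If a countable complete dependent theory has an atomic model of size
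$\aleph_\alpha$ for every $\alpha<\omega_1$, then it has an atomic model of
size $2^{\aleph_0}$.
\end{corollary}

\section{Cliques and translations}

The descriptive counterpart of Theorem \ref{mainthm} needs its own argument,
because the sets from which an analytic relation of finite VC dimension is
built may have infinite VC dimension. We use Lemma \ref{window} together with
Baire category.

For a real $r$, the {\em Gandy--Harrington topology relative to $r$\/} on
$(\can)^n$ is generated by the countably many $\Sigma^1_1(r)$ subsets of
$(\can)^n$. We need the following standard facts (see \cite[Chapter 1]{Gao}
and \cite[16.1 and 29.22]{Ke}).
\begin{itemize}
\item This topology refines the usual one and has a dense open Polish
  subspace. In particular it is Baire, and analytic sets have the Baire
  property in it.
\item The coordinate projections between the spaces $(\can)^n$ are continuous
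  and open. So preimages of meager sets under them are meager.
\item If $B\subseteq(\can)^n\times(\can)^{n'}$ is Borel (analytic) and
  $V\subseteq(\can)^n$ is open in this topology, then $\{\bar y:B^{\bar
  y}\mbox{ is comeager in }V\}$ is Borel (analytic, respectively).
\end{itemize}

\begin{theorem}
\label{cliques}
Let $G=\bigcup_{k<\omega}G_k$ be a graph on $\can$, where each $G_k$ is an
analytic relation of finite VC dimension. If $G$ has a clique of size
$\aleph_\alpha$ for every $\alpha<\omega_1$, then $G$ has a perfect clique.
\end{theorem}

\begin{proof}
Fix a closed set $E\subseteq\can\times\can\times{}^\omega\omega$ projecting
onto $G$. Say that a pair $(A,r)$ {\em fits\/} an ordinal $\alpha<\omega_1$
if $A\subseteq\can$, $r$ is a real, $\alpha$ is recursive in $r$, and the
sets $A$, $E$ and all $G_k$ are $\Sigma^1_1(r)$.

For $B\subseteq(\can)^n$ and $i<n$ let $B^{+i}$ be the set of all $\langle
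x_0,\ldots,x_n\rangle$ whose two {\em faces\/}
\[\langle x_0,\ldots,x_{n-1}\rangle\quad\mbox{ and }\quad\langle
x_0,\ldots,x_{i-1},x_n,x_{i+1},\ldots,x_{n-1}\rangle\]
both belong to $B$. If $(A,r)$ fits $\alpha$, we define sets
$K_\beta=K_\beta(A,r)$ by induction on $\beta\leq\alpha$. The set $K_\beta$
consists of the non-empty finite sequences $\bar x$ of pairwise $G$--adjacent
points of $A$ such that
\begin{enumerate}
\item[$(\oplus)$] $B^{+i}\cap K_\gamma\neq\emptyset$ whenever $\gamma<\beta$,
  $i<|\bar x|$, and $B\subseteq(\can)^{|\bar x|}$ is a $\Delta^1_1(r)$ set
  containing $\bar x$.
\end{enumerate}
The sets $K_\beta$ decrease, are continuous at limit ordinals and are closed
under permutations of coordinates. We identify a point with the sequence of
length one.

\begin{claim}
\label{effective}
Each $K_\beta$ is $\Sigma^1_1(r)$, and for $\bar x\in K_\beta$ condition
$(\oplus)$ holds for $\Sigma^1_1(r)$ sets $B$ as well.
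\end{claim}

\begin{proof}[Proof of the Claim]
We have $\bar x\in K_\beta$ if and only if there are countable sets
$S_\delta\subseteq K_0$ (for $\delta\leq\beta$) such that $\bar x\in S_\beta$
and, whenever $\gamma<\delta\leq\beta$ and a $\Delta^1_1(r)$ set $B$ meets
$S_\delta$, every $B^{+i}$ meets $S_\gamma$. Indeed, such sets satisfy
$S_\delta\subseteq K_\delta$, by induction. Conversely, one can take
countable $S_\delta\subseteq K_\delta$ meeting every $\Delta^1_1(r)$ set that
meets $K_\delta$. Since $\beta$ is recursive in $r$ and the $\Delta^1_1(r)$
sets have a $\Pi^1_1(r)$ set of integer codes, this is a $\Sigma^1_1(r)$
condition.

Now let $U$ be $\Sigma^1_1(r)$ with $U^{+i}\cap K_\gamma=\emptyset$. The
second faces of those members of $K_\gamma$ whose first face is in $U$ form a
$\Sigma^1_1(r)$ set disjoint from $U$. Separate $U$ from it by a
$\Delta^1_1(r)$ set $B_0\supseteq U$. In the same way, find a $\Delta^1_1(r)$
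set $B_1\supseteq U$ containing no first face of a member of $K_\gamma$ whose
second face is in $B_0$. Then $(B_0\cap B_1)^{+i}\cap K_\gamma=\emptyset$,
and so $U\cap K_\beta=\emptyset$ for $\beta>\gamma$.
\end{proof}

\begin{claim}
\label{kernel}
For every $\alpha<\omega_1$ there is an infinite cardinal
$\theta_\alpha<\aleph_{\omega_1}$ such that, whenever $(A,r)$ fits $\alpha$,
every clique $X\subseteq A$ of size at least $\theta_\alpha$ has a point in
$K_\alpha(A,r)$.
\end{claim}

\begin{proof}[Proof of the Claim]
We can take $\theta_0=\aleph_0$, and
$\theta_\alpha=(\sup_{\beta<\alpha}\theta_\beta)^+$ for limit $\alpha$. Given
$\theta=\theta_\alpha$, put $\lambda=\theta^{+(\omega+1)}$ and
$\theta_{\alpha+1}=\lambda^+$.

Suppose that $(A,r)$ fits $\alpha+1$ and that a clique $X\subseteq A$ of size
$\lambda^+$ has no point in $K_{\alpha+1}(A,r)$. There are only countably
many $\Delta^1_1(r)$ sets, so we may shrink $X$ and find one such set
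$B_*\supseteq X$ with
\begin{enumerate}
\item[$(\otimes)_1$] $(B_*\times B_*)\cap K_\alpha(A,r)=\emptyset$.
\end{enumerate}

Fix $J_0\subseteq X$ of size $\lambda$. There are at most $\lambda$ sets of
the form $X\cap\bigcap_{y\in F}(G_k)^y$ with $k<\omega$ and $F\subseteq J_0$
finite. Pick $x^*\in X\setminus J_0$ outside all those of them which have
size at most $\lambda$. Then choose $k$ such that $J=J_0\cap(G_k)_{x^*}$ has
size $\lambda$. For every finite $F\subseteq J$ the set
\[A_F=A\cap B_*\cap\bigcap_{y\in F}(G_k)^y\]
contains $x^*$, and therefore contains $\lambda^+$ points of $X$. Let $r_F$
be a real coding $r$ and $F$. Then $(A_F,r_F)$ fits $\alpha$, so the set
$Z_F$ of points in $K_\alpha(A_F,r_F)$ is non-empty. It is open in the
Gandy--Harrington topology relative to $r_F$, and we give it this topology.

Let $d\geq 1$ bound the VC dimension of $G_k$. For points of $J$ let $\langle
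y_0,\ldots,y_{d-1}\rangle\vdash y$ mean that $(G_k)^y$ is non-meager in $Z_F$
for some $F\subseteq\{y_0,\ldots,y_{d-1}\}$. Suppose that $y_0,\ldots,y_d$ is
a counterexample to $(\circledast)$. These points are distinct, since
$Z_{\{y\}}\subseteq(G_k)^y$. For each $F\subseteq\{y_0,\ldots,y_d\}$ we can
pick $x\in Z_F$ outside the meager sets $(G_k)^{y_j}\cap Z_F$ for $y_j\notin
F$, and then $(G_k)_x\cap\{y_0,\ldots,y_d\}=F$. This contradicts the choice
of $d$. So $(\circledast)$ holds.

Apply Lemma \ref{window} to the scale $\langle\theta^{+(d+1)}\rangle$ and a
one-to-one function $e$ into $J$. We obtain a single finite $F\subseteq J$
such that $(G_k)^y$ is non-meager in $Z_F$ for more than $\theta$ points
$y\in J$. From now on, category refers to the Gandy--Harrington topologies
relative to this $r_F$. There is a non-empty $\Sigma^1_1(r_F)$ set
$U\subseteq Z_F$ such that the analytic set
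\[A'=\{y\in A\cap B_*:G^y\mbox{ is comeager in }U\}\]
contains more than $\theta$ points of $J$.

For a $\Delta^1_1(r)$ set $B\subseteq(\can)^n\times(\can)^{n'}$ and a
$\Sigma^1_1(r_F)$ set $V\subseteq(\can)^n$ let
\[B[V]=\{\bar y:B^{\bar y}\mbox{ is comeager in }V\}.\]
These are countably many Borel sets. Choose $r'$ so that they are all
$\Delta^1_1(r')$ and $(A',r')$ fits $\alpha$. For $\beta\leq\alpha$ let
$L_\beta$ consist of the members of $K_\beta(A_F,r_F)$ with all entries in
$U$. By induction on $\beta\leq\alpha$ we show that
\begin{enumerate}
\item[$(\otimes)_2$] if $\bar y\in K_\beta(A',r')$ and $n>0$, then $\bar
  x\conc\bar y\in K_\beta(A,r)$ for all $n$--tuples $\bar x\in L_\beta$
  outside a meager set.
\end{enumerate}
By the definition of $A'$, for all $\bar x\in L_\beta$ outside a meager set
the entries of $\bar x\conc\bar y$ are pairwise adjacent. So if $(\otimes)_2$
fails, then there are $\gamma<\beta$, a coordinate $i$, a $\Delta^1_1(r)$ set
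$B$ with $B^{+i}\cap K_\gamma(A,r)=\emptyset$, and a non-empty
$\Sigma^1_1(r_F)$ set $V\subseteq L_\beta\cap(\can)^n$ such that $\bar y\in
B[V]$.

Suppose that $i<n$. By Claim \ref{effective}, $V^{+i}\cap L_\gamma$ is a
non-empty open set. For all $\bar x'$ in it outside a meager set, both faces
of $\bar x'$ are in $B^{\bar y}$ and, by the inductive hypothesis, $\bar
x'\conc\bar y\in K_\gamma(A,r)$. A permutation of $\bar x'\conc\bar y$ then
belongs to $B^{+i}\cap K_\gamma(A,r)$, a contradiction.

Suppose that $i\geq n$. By $(\oplus)$ there is $\bar y'\in B[V]^{+(i-n)}\cap
K_\gamma(A',r')$. For all $\bar x\in V$ outside a meager set we have $\bar
x\conc\bar y'\in B^{+i}$ and, by the inductive hypothesis, $\bar x\conc\bar
y'\in K_\gamma(A,r)$. This contradiction proves $(\otimes)_2$.

Since $A'$ contains a clique of size $\theta$, there is a point $y\in
K_\alpha(A',r')$. As $U\subseteq L_\alpha$, clause $(\otimes)_2$ gives $x\in
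U$ with $\langle x,y\rangle\in K_\alpha(A,r)$. But $x,y\in B_*$, contrary to
$(\otimes)_1$.
\end{proof}

A {\em pattern\/} of length $n$ consists of sequences
$\sigma_i\in{}^{\omega>}2$ and $\tau_{i,j}\in{}^{\omega>}\omega$, for $i,j<n$
and $i\neq j$. A tuple $\bar x$ {\em obeys\/} it if $\sigma_i\trianglelefteq
x_i$ for all $i$, and for all $i\neq j$ there is $w$ with
$\tau_{i,j}\trianglelefteq w$ and $(x_i,x_j,w)\in E$. Call a pattern {\em
big\/} if for every $\alpha<\omega_1$ it is obeyed by a member of
$K_\alpha(\can,r)$ for some $r$ such that $(\can,r)$ fits $\alpha$. By Claim
\ref{kernel} and our assumption on $G$, the pattern of length one with
$\sigma_0=\langle\rangle$ is big.

Take a big pattern of length $n$ and $i<n$. For each $\alpha$, bigness at
$\alpha+1$ and Claim \ref{effective} give a member of some $K_\alpha(\can,r)$
both of whose faces (for the coordinate $i$) obey the pattern. This tuple
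obeys a pattern of length $n+1$ whose sequences properly extend the
corresponding old ones. Here the new index $n$ inherits the sequences of $i$,
and $\tau_{i,n},\tau_{n,i}$ are unrestricted. There are only countably many
patterns, so one such pattern of length $n+1$ is big.

Repeat this step, splitting every index in turn, so that the indices follow
the tree ${}^{\omega>}2$. Along each $\eta\in\can$ the sequences $\sigma$
converge to a point $x_\eta$, and the map $\eta\mapsto x_\eta$ is continuous.
For $\eta\neq\nu$ the sequences $\tau$ converge to some
$w\in{}^\omega\omega$, and $(x_\eta,x_\nu,w)\in E$ because $E$ is closed.
Thus $(x_\eta,x_\nu)\in G$, and in particular $x_\eta\neq x_\nu$. So
$\{x_\eta:\eta\in\can\}$ is a perfect clique.
\end{proof}

We end by returning to translations. Among dependent sets, the examples of
\cite{RR,RS1,RS2} cannot be continued to $\aleph_{\omega_1}$ in any model of
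ZFC.

\begin{corollary}
Let $0<k<\omega$ and $B=\bigcup_{n<\omega}B_n$, where the sets
$B_n\subseteq\can$ are Borel and the structure $(\can,+,B_0,B_1,\ldots)$ is
dependent. Suppose that there is a set $H\subseteq\can$ of size
$\aleph_{\omega_1}$ such that $|(B+x)\cap(B+y)|\geq k$ for all $x,y\in H$.
Then there is a perfect set with the same property.
\end{corollary}

\begin{proof}
Put $C_n=B_0\cup\ldots\cup B_n$ and
\[G_n=\{(x,y):x\neq y\ \wedge\ |(C_n+x)\cap(C_n+y)|\geq k\}.\]
Each $G_n$ is analytic, and it has finite VC dimension because it is
definable in the given structure. The set $H$ is a clique of the graph
$\bigcup_nG_n$, so Theorem \ref{cliques} gives a perfect clique. For $x=y$
the required inequality is just $|B|\geq k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~T.~Baldwin and M.~C.~Laskowski, {\em Henkin constructions of
models with size continuum}, Bull. Symb. Log. {\bf 25} (2019), 1--33.

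\bibitem{BBKS} M.~Bays, O.~Ben-Neria, I.~Kaplan and P.~Simon, {\em On large
externally definable sets in NIP}, arXiv:2205.11792.

\bibitem{BKS} M.~Bays, I.~Kaplan and P.~Simon, {\em Density of compressible
types and some consequences}, arXiv:2107.05197.

\bibitem{ChSh} A.~Chernikov and S.~Shelah, {\em On the number of Dedekind
cuts and two-cardinal models of dependent theories}, arXiv:1308.3099.

\bibitem{ChSi} A.~Chernikov and P.~Simon, {\em Externally definable sets and
dependent pairs II}, Trans. Amer. Math. Soc. {\bf 367} (2015), 5217--5235.

\bibitem{Gao} S.~Gao, {\em Invariant descriptive set theory}, CRC Press,
2009.

\bibitem{HS} E.~Hrushovski and S.~Shelah, {\em Stability and omitting types},
Israel J. Math. {\bf 74} (1991), 289--321.

\bibitem{Ke} A.~S.~Kechris, {\em Classical descriptive set theory}, Springer,
1995.

\bibitem{RR} A.~Ros{\l}anowski and V.~V.~Rykov, {\em Not so many non-disjoint
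translations}, arXiv:1711.04058.

\bibitem{RS1} A.~Ros{\l}anowski and S.~Shelah, {\em Borel sets without
perfectly many overlapping translations}, arXiv:1806.06283.

\bibitem{RS2} A.~Ros{\l}anowski and S.~Shelah, {\em Borel sets without
perfectly many overlapping translations, II}, arXiv:1909.00937.

\bibitem{Sh49} S.~Shelah, {\em A two-cardinal theorem and a combinatorial
theorem}, Proc. Amer. Math. Soc. {\bf 62} (1977), 134--136.

\bibitem{Sh522} S.~Shelah, {\em Borel sets with large squares}, Fund. Math.
{\bf 159} (1999), 1--50.

\bibitem{Sh702} S.~Shelah, {\em On what I do not understand (and have
something to say), model theory}, arXiv:math/9910158.

\end{thebibliography}

\end{document}
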